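\documentclass[11pt, onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Degrees of Freedom of Uplink--Downlink Multiantenna Cellular Networks: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-cell network is considered in which a base station (BS) with $M_1$ antennas listens to $N_1$ single-antenna users while a BS with $M_2$ antennas transmits to $N_2$ others.
Jeon and Suh determined its sum degrees of freedom (DoF) by means of two asymptotic interference alignment schemes and a comparison of linear programs over $24$ regimes.
We give a short, self-contained proof of their theorem for all parameters.
It uses one scheme, on blocks of $\max(N_1,N_2)$ time slots selected so that the user-to-user gains nearly repeat.
The uplink users send polynomials in the slot index, and the downlink users remove them by taking finite differences.
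The same argument gives the entire DoF region and needs no knowledge of future channel gains.
\end{abstract}

\section{Introduction} \label{sec:intro}
The degrees of freedom (DoF) of a wireless network measure how its capacity grows with the logarithm of the transmit power.
Interference alignment (IA) has been the main tool for finding them, both for interference channels \cite{CJ} and for cellular networks \cite{ST}.

Jeon and Suh \cite{JS} found the sum DoF of two neighboring cells when one is in uplink and the other is in downlink.
Such a network has two kinds of inter-cell interference.
The first runs from one base station (BS) to the other and can be handled by interference nulling (IN).
The second runs from every uplink user to every downlink user.
It is the harder one, because the users have one antenna each and do not cooperate.
The purpose of this paper is to reprove the theorem of \cite{JS} through an elementary treatment of this interference.

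\subsection{Motivating Example} \label{subsec:example}
Take the example of \cite{JS}, in which a two-antenna BS listens to three users and a three-antenna BS transmits to two users.
Its sum DoF is $8/3$.
The scheme of \cite{JS} builds beamformers from monomials in the six user-to-user gains.
With blocks of $\frac32(L+1)^6$ slots it achieves $\frac83\big(\frac{L}{L+1}\big)^6$, and $L$ is then sent to infinity.

Suppose instead that we have three slots, labeled $t=1,2,3$, in which those six gains are the same while all other gains vary.
Let each uplink user send two symbols $s_0,s_1$ as the affine function $s_0+s_1t$.
Let the downlink BS send one number per slot, in the direction that the uplink BS cannot hear.
The uplink BS then has six equations for its six unknowns.
At each downlink user the total interference is affine in $t$, so it is absent from the second difference
\[
y[1]-2y[2]+y[3].
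\]
The downlink BS picks its three numbers so that each of its two users reads a desired symbol from this difference.
Eight symbols are delivered in three slots.

Under continuous fading the gains never repeat exactly.
At power $P$, however, it is enough that they repeat to within $P^{-1/2}$, and a long code can wait for this to happen.
The general proof follows the same pattern.

\subsection{Previous Work}
The proof in \cite{JS} uses the asymptotic IA of Cadambe and Jafar \cite{CJ}, in the form given in \cite{SA}.
Asymptotic IA was later applied to full-duplex cells in \cite{JCL,BDS}, and the feasibility of linear IA for uplink--downlink cells with multiantenna users was studied in \cite{KJYK}.
We know of no other proof of the theorem of \cite{JS}.

Our ingredients have earlier sources.
Quantizing channel states and matching time slots is the idea of ergodic IA, due to Nazer, Gastpar, Jafar, and Vishwanath \cite{NGJV}.
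See also \cite{GV} for sorting slots by state and \cite{KWG} for matching more than two slots.
Sahai, Diggavi, and Sabharwal \cite{SDS} applied ergodic IA to a full-duplex cell under phase fading.
Jafar \cite{Jafar} observed that repetition and subtraction remove interference when cross links stay constant and direct links vary.
This is the degree-zero case of our polynomial signaling, which is a real Reed--Solomon code \cite{RS}.

The closest linear construction is that of Yang, Jeon, and Kim \cite{YJK}, which extends a partial channel knowledge result of \cite{BDS}.
In their full-duplex cell the user-to-user gains are constant by assumption, there is no BS-to-BS link, and the BS makes the direct gains vary by switching one reconfigurable transmit antenna and one reconfigurable receive antenna.
They separate uplink from downlink by complementary columns of a Fourier matrix.
Polynomials and differences play that role here.

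The inequalities in our converse are those used in \cite{JS}, and we verify them by a genie argument in the manner of \cite{JF}.
The cyclic allocation in Section \ref{subsec:scheme} is the wrap-around rule of scheduling theory \cite{McN}.
The contribution of this paper is to reduce the network of \cite{JS} to one with constant user-to-user gains, and to solve the latter for all antenna and user numbers by a single interpolation argument.

\subsection{Paper Organization}
Section \ref{sec:model} fixes the model, and Section \ref{sec:result} states the theorems.
Section \ref{sec:proof} proves them, with one entropy calculation placed in the Appendix.
Section \ref{sec:discussion} compares the proof with the original, and Section \ref{sec:conclusion} concludes.

\section{Problem Formulation} \label{sec:model}
We write $[1:n]=\{1,\dots,n\}$ and $a^+=\max(a,0)$.
Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean or Frobenius norm.
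The zero polynomial has degree $-\infty$.

\subsection{Uplink--Downlink Multiantenna Two-Cell Cellular Networks}
The model is that of \cite{JS}, with positive integers $M_1,M_2,N_1,N_2$.
In cell $\alpha$, each user $(\alpha,i)$, $i\in[1:N_1]$, has a message for BS $\alpha$, which has $M_1$ antennas.
In cell $\beta$, BS $\beta$ has $M_2$ antennas and a message for each user $(\beta,j)$, $j\in[1:N_2]$.
All users have one antenna.
Stack the inputs of the uplink users in $\mathbf{x}_\alpha\in\mathbb{R}^{N_1}$ and the outputs of the downlink users in $\mathbf{y}_\beta\in\mathbb{R}^{N_2}$.
With $\mathbf{x}_\beta\in\mathbb{R}^{M_2}$ the input of BS $\beta$ and $\mathbf{y}_\alpha\in\mathbb{R}^{M_1}$ the output of BS $\alpha$,
\begin{equation} \label{eq:model}
\begin{bmatrix}\mathbf{y}_\alpha[t]\\ \mathbf{y}_\beta[t]\end{bmatrix}
=\mathbf{S}[t]\begin{bmatrix}\mathbf{x}_\alpha[t]\\ \mathbf{x}_\beta[t]\end{bmatrix}
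+\begin{bmatrix}\mathbf{z}_\alpha[t]\\ \mathbf{z}_\beta[t]\end{bmatrix},
\qquad
\mathbf{S}[t]=\begin{bmatrix}\mathbf{H}_\alpha[t]&\mathbf{G}_\alpha[t]\\ \mathbf{G}_\beta[t]&\mathbf{H}_\beta[t]\end{bmatrix}.
\end{equation}
Thus $\mathbf{G}_\alpha$ is the BS-to-BS channel and $\mathbf{G}_\beta$ is the user-to-user channel.
The noise entries are independent $\mathcal{N}(0,1)$ variables, and each transmitter has average power at most $P$.

We call $\mathbf{S}[t]$ the \emph{state} and denote its law by $\mu$.
Its entries are independent and identically distributed (i.i.d.) over links and time, with a continuous distribution, and all nodes know them.
As is implicit in \cite{JS}, a gain $g$ satisfies $E\log(1+g^2)<\infty$; otherwise a single link has infinite capacity at every power.
Only the converse uses this condition.

\subsection{Degrees of Freedom}
The messages are independent and uniform.
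A rate tuple is achievable at power $P$ if there are codes with these rates whose error probability vanishes as their length grows.
The \emph{DoF region} $\mathcal{D}$ is the closure of the set of tuples
\[
\mathbf{d}=(d_{\alpha1},\dots,d_{\alpha N_1},d_{\beta1},\dots,d_{\beta N_2})
\]
such that the rate tuple $\mathbf{d}\cdot\frac12\log P$ is achievable for all large $P$.
If $C_\Sigma(P)$ is the supremum of the achievable sum rates, the \emph{sum DoF} is
\[
d_\Sigma=\lim_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\]
The proof will show that this limit exists.

\section{Main Result} \label{sec:result}
The theorem to be reproved is the following.

\begin{theorem}[Jeon and Suh \cite{JS}] \label{thm:sum}
The sum DoF of the network \eqref{eq:model} is
\begin{align} \label{eq:sum}
d_\Sigma=\min\Bigg\{&\frac{N_1N_2+\min(M_1,N_1)(N_1-N_2)^++\min(M_2,N_2)(N_2-N_1)^+}{\max(N_1,N_2)},\nonumber\\
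&M_1+N_2,\ M_2+N_1,\ \max(M_1,M_2),\ \max(N_1,N_2)\Bigg\}.
\end{align}
\end{theorem}

Our scheme allows each user its own number of symbols, so it proves more at no extra cost.
Let $\mathcal{P}$ be the polytope of nonnegative tuples $\mathbf{d}$ such that
\begin{gather}
d_{\alpha i}+d_{\beta j}\le1\quad\text{for all } i,j, \label{eq:pair}\\
\sum_i d_{\alpha i}\le M_1,\qquad \sum_j d_{\beta j}\le M_2,\qquad
\sum_i d_{\alpha i}+\sum_j d_{\beta j}\le\max(M_1,M_2). \label{eq:bs}
\end{gather}

\begin{theorem} \label{thm:region}
The DoF region of the network \eqref{eq:model} is $\mathcal{D}=\mathcal{P}$.
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}.

\begin{remark}[Channel Knowledge and Power]
The converse allows the nodes to know all states in advance.
The scheme uses only present and past states, and it meets the power constraint in every slot with certainty.
Both theorems therefore hold with causal or noncausal channel knowledge, and with a peak or an average power constraint. \hfill$\lozenge$
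\end{remark}

\section{Proof of Theorems \ref{thm:sum} and \ref{thm:region}} \label{sec:proof}
We begin with the converse.
We then explain the idea of the scheme, state two lemmas, and deduce the theorems from them.
The last two subsections prove these lemmas.

\subsection{Converse} \label{subsec:converse}
We need the usual bound for a two-user multiantenna interference channel, which \cite{JS} quotes from \cite{JF}.
The Appendix proves it for the present fading model.

\begin{lemma} \label{lem:converse}
Choose a transmitter with $q$ antennas, and choose $r\ge0$ receive antennas in the other cell.
For an achievable rate tuple, let $R_{\rm tx}$ be the total rate of that transmitter, and let $R_{\rm rx}$ be the total rate of the other cell's messages that are decoded from those $r$ antennas alone.
Then
\[
R_{\rm rx}\le\frac r2\log P+o(\log P),\qquad
R_{\rm rx}+R_{\rm tx}\le\frac{\max(q,r)}2\log P+o(\log P),
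\]
where the error terms do not depend on the rate tuple.
\end{lemma}

Choosing user $(\alpha,i)$ and the antenna of user $(\beta,j)$ gives \eqref{eq:pair}.
Choosing BS $\beta$ and all antennas of BS $\alpha$ gives the first and third inequalities of \eqref{eq:bs}.
Choosing BS $\beta$ and $r=0$ gives the second.
So every achievable rate tuple, divided by $\frac12\log P$, lies in $(1+o(1))\mathcal{P}$.
In particular, $\mathcal{D}\subseteq\mathcal{P}$.

\subsection{Main Idea for Achievability} \label{subsec:idea}
We design the scheme for an auxiliary \emph{block model}.
It consists of $T$ noiseless uses of \eqref{eq:model} in which
\[
\mathbf{G}_\beta[1]=\dots=\mathbf{G}_\beta[T].
\]
The entries of this common matrix and all other gains are i.i.d. with the original distribution.
Each single state in the block still has law $\mu$.
This is why the true network can imitate the block model while wasting almost no slots.

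The scheme rests on two elementary facts.
\begin{itemize}
\item[(A)] Let $\Delta$ map a finite sequence $(w[t])_t$ to $(w[t+1]-w[t])_t$.
For $0\le k\le T$, the kernel of $\Delta^k:\mathbb{R}^T\to\mathbb{R}^{T-k}$ consists exactly of the polynomials in $t$ of degree less than $k$.
Indeed, $\Delta$ lowers degrees, and $\Delta^k$ is onto, so its kernel has dimension $k$.
\item[(B)] Suppose that the entries of a square matrix are polynomials in independent continuous random variables.
If the matrix is invertible for one real value of the variables, then it is invertible almost surely.
Indeed, its determinant is a nonzero polynomial, and by induction on the number of variables such a polynomial vanishes with probability zero.
\end{itemize}

Fact (B) lets us test decodability on any channel we like.
In the example of Section \ref{subsec:example}, let the two antennas of BS $\alpha$ hear exactly users $1$ and $2$ in the first slot, $1$ and $3$ in the second, and $2$ and $3$ in the third, one user per antenna.
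The BS sees each affine function at two points and recovers it.
Hence its six equations are almost surely independent for the random channel too.

\subsection{Achievable Sum DoF} \label{subsec:sum}

\begin{lemma} \label{lem:scheme}
Let $T\ge1$ and $k_i,l_j\ge0$ be integers such that
\[
\mathbf{d}=\tfrac1T(k_1,\dots,k_{N_1},l_1,\dots,l_{N_2})\in\mathcal{P}.
\]
In the block model there are linear precoders and receive filters, one for each node and depending on the $T$ states, that almost surely deliver $k_i$ real symbols from each user $(\alpha,i)$ and $l_j$ real symbols to each user $(\beta,j)$ without error.
\end{lemma}

\begin{lemma} \label{lem:matching}
If precoders and filters as in Lemma \ref{lem:scheme} exist, then $\mathbf{d}\in\mathcal{D}$.
\end{lemma}

Rounding the coordinates of a point of $\mathcal{P}$ down to multiples of $1/T$ keeps it in $\mathcal{P}$.
Since $\mathcal{D}$ is closed, the two lemmas give $\mathcal{P}\subseteq\mathcal{D}$, which proves Theorem \ref{thm:region}.
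Together with Section \ref{subsec:converse}, this also shows that $d_\Sigma$ exists and is the largest coordinate sum on $\mathcal{P}$.

It remains to compute this sum.
Both $\mathcal{P}$ and \eqref{eq:sum} are symmetric under exchanging the two cells, so assume $N_1\ge N_2$.
Put
\[
m=\min(M_1,N_1),\qquad M=\max(M_1,M_2),\qquad f=m+N_2\Big(1-\frac m{N_1}\Big).
\]
The first term of \eqref{eq:sum} is $f$.
Since $f\le M_1+N_2$ and $f\le N_1$, the right side of \eqref{eq:sum} equals $\min(f,M)$.

For $\mathbf{d}\in\mathcal{P}$, let $a=\sum_id_{\alpha i}$ and $b=\sum_jd_{\beta j}$.
Averaging \eqref{eq:pair} gives $a/N_1+b/N_2\le1$.
With \eqref{eq:bs} this yields $a\le m$, $a+b\le M$, and
\[
a+b\le a+N_2\Big(1-\frac a{N_1}\Big)\le f.
\]

For equality, take $a=m$ and $b=\min(f,M)-m\ge0$.
If $m=N_1$, then $b=0$.
Otherwise $m=M_1$ and $b\le M-M_1\le M_2$.
So \eqref{eq:bs} holds.
Now set $T=N_1$ and $k_i=m$ for all $i$.
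The integer $Tb$ is at most $N_2(T-m)$, so it is a sum of $N_2$ integers $l_j$ with $0\le l_j\le T-m$.
Then \eqref{eq:pair} holds as well.
This proves Theorem \ref{thm:sum}, with blocks of length $T=\max(N_1,N_2)$.

\subsection{Polynomial IA and BS-to-BS IN} \label{subsec:scheme}
This subsection proves Lemma \ref{lem:scheme}.

\subsubsection{Allocation of dimensions}
Make a list in which each user $(\alpha,i)$ appears $k_i$ times in a row and each user $(\beta,j)$ appears $l_j$ times in a row, with the uplink users first.
Deal its entries cyclically to the slots $1,2,\dots,T,1,2,\dots$.
For an integer $\kappa$, a run of at most $\kappa T$ consecutive entries puts at most $\kappa$ entries in any slot.

By \eqref{eq:pair} we have $k_i,l_j\le T$, so no slot gets the same user twice.
Let $A_t\subseteq[1:N_1]$ and $B_t\subseteq[1:N_2]$ be the uplink and downlink users dealt to slot $t$.
Then $i$ lies in exactly $k_i$ of the sets $A_t$, and $j$ lies in exactly $l_j$ of the sets $B_t$.
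By \eqref{eq:bs},
\[
|A_t|\le M_1,\qquad |B_t|\le M_2,\qquad |A_t|+|B_t|\le\max(M_1,M_2).
\]
These sets serve only to fix dimensions and test channels; they do not restrict when a user transmits or listens.

\subsubsection{BS-to-BS IN}
Using $\mathbf{G}_\alpha[t]$ alone, choose $\mathbf{U}[t]\in\mathbb{R}^{|A_t|\times M_1}$ with independent rows and $\mathbf{V}[t]\in\mathbb{R}^{M_2\times|B_t|}$ with independent columns such that
\[
\mathbf{U}[t]\mathbf{G}_\alpha[t]\mathbf{V}[t]=\mathbf{0}.
\]
If $M_2\ge M_1$, fix any such $\mathbf{U}[t]$ and take the columns of $\mathbf{V}[t]$ from the kernel of $\mathbf{U}[t]\mathbf{G}_\alpha[t]$, whose dimension is at least $M_2-|A_t|\ge|B_t|$.
If $M_1>M_2$, transpose this argument.

BS $\beta$ sends $\mathbf{V}[t]\mathbf{u}[t]$ for a vector $\mathbf{u}[t]\in\mathbb{R}^{|B_t|}$ chosen below, and BS $\alpha$ multiplies its output by $\mathbf{U}[t]$.
This removes the BS-to-BS link.
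From now on we condition on all the $\mathbf{G}_\alpha[t]$.
The matrices $\mathbf{U}[t]$ and $\mathbf{V}[t]$ are then fixed, and the direct gains remain i.i.d.

\subsubsection{Decoding at BS $\alpha$}
User $(\alpha,i)$ takes its $k_i$ symbols as the coefficients of a polynomial $p_i$ of degree less than $k_i$, and sends $p_i(t)$ in slot $t$.
BS $\alpha$ obtains
\[
\mathbf{U}[t]\mathbf{H}_\alpha[t]\mathbf{x}_\alpha[t],\qquad t\in[1:T].
\]
This is a square linear system in the symbols, because $\sum_t|A_t|=\sum_ik_i$.

As $\mathbf{U}[t]$ has a right inverse, there is a value of $\mathbf{H}_\alpha[t]$ for which $\mathbf{U}[t]\mathbf{H}_\alpha[t]$ selects the coordinates in $A_t$.
On this test channel the BS sees each $p_i$ at $k_i$ distinct points, which determine it.
By (B), the system is almost surely invertible.

\subsubsection{Decoding at the users in cell $\beta$}
Since $\mathbf{G}_\beta$ is constant over the block, the inter-cell interference at user $(\beta,j)$ is a linear combination of the $p_i$.
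Its degree is less than $\max_ik_i$, which is at most $T-l_j$ by \eqref{eq:pair}.
The user applies $\Delta^{T-l_j}$ to its $T$ outputs.
By (A), it obtains $l_j$ numbers free of this interference.
The map
\[
\Phi:\ (\mathbf{u}[1],\dots,\mathbf{u}[T])\longmapsto\big(\Delta^{T-l_j}(y_{\beta j}[1],\dots,y_{\beta j}[T])\big)_{j\in[1:N_2]}
\]
is therefore linear.
It is square, because $\sum_t|B_t|=\sum_jl_j$.

As $\mathbf{V}[t]$ has a left inverse, there is a value of $\mathbf{H}_\beta[t]$ for which $\mathbf{H}_\beta[t]\mathbf{V}[t]$ hands the entries of $\mathbf{u}[t]$ to the users in $B_t$, one each, and hands zero to the other users.
On this test channel, suppose that $\Phi(\mathbf{u})=\mathbf{0}$.
By (A), the sequence handed to user $(\beta,j)$ is a polynomial of degree less than $T-l_j$.
It vanishes in the $T-l_j$ slots with $j\notin B_t$, so it is zero.
Thus $\mathbf{u}=\mathbf{0}$.

By (B), $\Phi$ is almost surely invertible.
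BS $\beta$ obtains $\mathbf{u}$ by applying $\Phi^{-1}$ to the downlink symbols.
The $l_j$ numbers computed by user $(\beta,j)$ are then its own symbols, and Lemma \ref{lem:scheme} is proved.

\subsection{Matching of Time Slots} \label{subsec:matching}
This subsection proves Lemma \ref{lem:matching}.
Fix $\epsilon\in(0,\frac12)$.
Call a realization of the block model \emph{good} if the scheme works on it and all its channel, precoder, and filter coefficients have absolute value at most $c$.
Choose $c$ so that a block is good with probability at least $1-\epsilon$.
The constants $\gamma$ and $K$ below depend only on $c$, $T$, and the size of the network.

\subsubsection{Planned states}
Before communication, draw $n$ independent blocks from the block model conditioned on being good.
Their $nT$ \emph{planned states}, taken in order, are part of the code and are known to all nodes.

Split the messages into one submessage for each symbol of the scheme.
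Give each submessage an independent codebook of length $n$, with entries i.i.d. uniform on $[-\gamma\sqrt P,\gamma\sqrt P]$.
For $\nu\in[1:n]$, apply the precoders of the $\nu$th planned block to the $\nu$th entries of the chosen codewords.
This attaches an input $(\mathbf{x}_\alpha,\mathbf{x}_\beta)$ to every planned state, and each transmitter can compute its own part.
For small enough $\gamma>0$, every such input has norm at most $\sqrt P$.

\subsubsection{Transmission}
Partition the space of states into a grid of cubes of side $P^{-1/2}$.
When the actual state visits a cube for the $\rho$th time, the transmitters send the input attached to the $\rho$th planned state in that cube.
If there is none, they stay silent.

Good states lie in finitely many cubes, and cubes with $\mu(C)=0$ almost surely contain no planned state.
For each remaining cube $C$, apply the law of large numbers with $P$ fixed and $n\to\infty$.
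Every state in the unconditioned block model has law $\mu$, so the number of planned states in $C$ is at most
\[
\frac{nT\mu(C)}{1-\epsilon}+o(n).
\]
The number of visits to $C$ during the first $n'=\lceil nT/(1-2\epsilon)\rceil$ actual slots is
\[
\frac{nT\mu(C)}{1-2\epsilon}+o(n).
\]
So, with probability tending to one, every input has been sent by time $n'$.
We may therefore analyze the procedure as if it ran to completion; stopping at time $n'$ adds a vanishing error probability.

\subsubsection{Decoding}
Each receiver puts its outputs back in the planned order and applies the planned filters.
An actual gain differs from its planned value by at most $P^{-1/2}$, and the input has norm at most $\sqrt P$.
The mismatch thus changes each output by an amount bounded independently of $P$.
The filters are bounded and the noise has unit variance, so every code symbol $s$ has an estimate $\hat s$ with
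\[
E(\hat s-s)^2\le K.
\]

Given the plan and the sequence of visited cubes, the matched actual states are independent.
Each has law $\mu$ conditioned on the cube of its planned state.
Since the planned blocks are i.i.d., the $n$ pairs $(s,\hat s)$ of any one submessage are i.i.d. over the random choice of code, states, and noise.
They are also independent of the codewords that were not sent.
The standard random coding argument \cite{CT} then gives vanishing error probability at every rate, per block, below
\[
I(s;\hat s)\ \ge\ h(s)-h(s-\hat s)\ \ge\ \log(2\gamma\sqrt P)-\tfrac12\log(2\pi eK)\ =\ \tfrac12\log P-O(1).
\]

There are finitely many submessages, so some fixed choice of plan and codebooks makes all their error probabilities vanish together.
Each submessage achieves $(1-2\epsilon)/T$ DoF.
Letting $\epsilon\to0$ proves Lemma \ref{lem:matching}.

\section{Discussion} \label{sec:discussion}

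\subsection{Comparison With the Original Proof}
Three parts of the proof in \cite{JS} are no longer needed.
\begin{itemize}
\item \emph{Asymptotic IA.} The original uses $L^{N_1N_2}$ monomial beamformers per uplink user, a result of \cite{SA} on their independence, and the limit $L\to\infty$.
Here the uplink beamformers $1,t,t^2,\dots$ and the downlink filters are fixed, and they align exactly in the block model.
\item \emph{Two schemes.} The original has one scheme and one linear program for $M_1\le M_2$, and another pair for $M_1\ge M_2$.
Here that distinction only decides which of $\mathbf{U}[t]$ and $\mathbf{V}[t]$ is chosen first.
All rank conditions reduce to the fact that a polynomial of degree less than $k$ with $k$ zeros is zero.
\item \emph{The table of $24$ regimes.} The inner and outer bounds are the same polytope, and one explicit point maximizes the sum.
\end{itemize}
The one added step is the slot matching in Lemma \ref{lem:matching}, which needs only the law of large numbers.
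The rest of that lemma handles power and noise, as any zero-forcing proof must.

\subsection{Coding Delay}
The $T$ slots of a block are not consecutive.
The number of cubes grows polynomially in $P$, and the time spent waiting for matches grows with it.
This has no effect on the DoF, since the code length tends to infinity at each fixed $P$.
It does mean that we claim no practical advantage in delay over \cite{JS}, where the extension length for a given DoF gap does not depend on $P$.
On the other hand, the downlink beamformers of \cite{JS} are computed from the gains of a whole extension block, whereas our transmitters never need a future gain.

\section{Concluding Remarks} \label{sec:conclusion}
We have reproved the sum DoF formula of Jeon and Suh for all $M_1,M_2,N_1,N_2$ and obtained the DoF region along the way.
With global channel knowledge, time slots can be regrouped so that the user-to-user gains are in effect constant while the direct gains keep varying.
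After this regrouping, achievability is a matter of polynomial interpolation.

\section*{Appendix\\ Proof of Lemma \ref{lem:converse}}
Let $P\ge1$, consider a code of length $n$, and let $W$ denote all the messages.
All entropies and mutual informations are conditioned on the entire state sequence.
Let $\pi_t$ be the conditional mean of the total transmit power in slot $t$, so that $E\pi_t\le(N_1+1)P$.

Suppose that $\mathbf{y}$ consists of the outputs of any $r$ antennas and that $\mathbf{z}$ is their noise.
For each value of the state sequence, the Gaussian bound on entropy gives
\begin{equation} \label{eq:entropy}
h(\mathbf{y}[t])-h(\mathbf{z}[t])\le\frac r2\log\big(1+\|\mathbf{S}[t]\|^2\pi_t\big)\le\frac r2(\log P+\xi_t),
\end{equation}
where $\xi_t=\log(1+\|\mathbf{S}[t]\|^2)+\log(1+\pi_t/P)$.
The variable $\xi_t$ is nonnegative, and its mean is bounded independently of $P$, $t$, and the code.
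Hence
\begin{equation} \label{eq:cut}
I(W;\mathbf{y}^n)\le n\Big(\frac r2\log P+O(1)\Big).
\end{equation}
Now let $\mathbf{y}$ be the outputs of the $r$ antennas in the lemma.
Fano's inequality and \eqref{eq:cut} give the first bound.

For the second bound we may assume $r\ge q$.
Otherwise, add $q-r$ fictitious antennas with fresh i.i.d. gains and noises to $\mathbf{y}$, and include their gains in the state.
By Fact (B), the channel matrix from the chosen transmitter to $\mathbf{y}[t]$ almost surely has full column rank.
Let $\mathbf{L}[t]$ be its pseudoinverse, which is then a left inverse.
Let $\mathbf{y}'$ consist of all $r'$ outputs in the transmitter's own cell, with noise $\mathbf{z}'$, and let $\mathbf{F}[t]$ be the channel matrix from the transmitter to $\mathbf{y}'[t]$.

Write $W_{\rm tx}$ for the transmitter's messages and $\bar W$ for all the others.
By Fano's inequality,
\begin{align}
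n(R_{\rm rx}+R_{\rm tx})-o(n)
&\le I(\bar W;\mathbf{y}^n)+I(W_{\rm tx};\mathbf{y}^n,\mathbf{y}'^n\mid\bar W)\nonumber\\
&=I(W;\mathbf{y}^n)+I(W_{\rm tx};\mathbf{y}'^n\mid\mathbf{y}^n,\bar W)\nonumber\\
&\le I(W;\mathbf{y}^n)+\sum_{t=1}^n\Big(h(\mathbf{y}'[t]\mid\mathbf{y}[t],\bar W)-h(\mathbf{z}'[t])\Big). \label{eq:fano}
\end{align}
Given $\bar W$, the inputs of the other transmitters are known.
Therefore $\mathbf{y}'[t]-\mathbf{F}[t]\mathbf{L}[t]\mathbf{y}[t]$ is a known vector plus $\mathbf{z}'[t]-\mathbf{F}[t]\mathbf{L}[t]\mathbf{z}[t]$.
For state sequences with $\|\mathbf{F}[t]\mathbf{L}[t]\|\le\log P$, the $t$th summand is thus at most $\frac{r'}2\log(1+\log^2P)$.
For the other state sequences it is at most $\frac{r'}2(\log P+\xi_t)$, by \eqref{eq:entropy} applied to $\mathbf{y}'$.
The probability of the latter event depends only on the fading law and $P$, and it tends to zero as $P\to\infty$.
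After averaging over the states, each summand is therefore $o(\log P)$, uniformly in $t$ and the code.
Inserting \eqref{eq:cut} into \eqref{eq:fano}, dividing by $n$, and letting $n\to\infty$ gives the second bound.

\end{document}
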